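# A gradient-flow proof of existence and relaxation for a viscous swarming model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri, Choi, Tse and Zatorska constructed global weak solutions of a one-dimensional Navier–Stokes system with degenerate viscosity, attraction–repulsion and singular alignment, and studied their long-time behaviour. We give a short, self-contained proof of their results. In terms of the quantile function of the density, the system is a Lipschitz perturbation of a convex gradient flow in $L^2(0,1)$. Existence then needs no approximate fluid system, no Mellet–Vasseur estimate and no Aubin–Lions argument. The proof uses fewer hypotheses and also gives uniqueness. Some clauses of the original statements are false as printed; we correct them and give counterexamples.

## 1. Results

### Setting

Let $\gamma>1$, $\tau\ge0$, $p=\rho^\gamma$ and $\mu=\gamma\rho^\gamma$. The system of [1], posed on $\mathbb R$, is
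$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad 
\partial_t(\rho u)+\partial_x(\rho u^2)=\partial_x(\mu\,\partial_xu)+\rho Q, \tag{1}
$$
where
$$
Q=-f-\int\phi(x-y)\,(u(x)-u(y))\,\rho(y)\,dy-\tau u,\qquad f=\frac{\partial_xp}{\rho}+W'*\rho .
$$
In the notation of [1], $f=\partial_x\delta\mathcal F(\rho)$. We assume:

- **(H1)** $\phi\ge0$ is even and continuous on $\mathbb R\setminus\{0\}$. It lies in $L^{\gamma/(\gamma-1)}(-1,1)$ and is bounded on $\{|x|\ge1\}$.
- **(H2)** $W$ is even, continuous and bounded below. On $\mathbb R\setminus\{0\}$ it is $C^2$, with $|W''|\le c(1+\phi)$.
- **(H3)** $\rho_0$ is a bounded probability density, $\partial_x\rho_0^{\gamma-1/2}\in L^2$, and $\int\rho_0(x^2+u_0^2)\,dx<\infty$.

These follow from the hypotheses of [1]. Evenness of $\phi$ is tacit there and is needed for the energy identity. Throughout, $W''$ is the pointwise derivative away from $0$.

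As in [1], a *weak solution* on $[0,T]$ is a pair $(\rho,u)$ with $\rho\geq0$, $\rho(0)=\rho_0$ and
$$
\rho\in C_w([0,T];L^\gamma)\cap L^\infty(0,T;L^1\cap L^\infty),\qquad 
\sqrt\rho\,u,\ \partial_x\rho^{\gamma-1/2}\in L^\infty(0,T;L^2).
$$
It must satisfy the continuity equation between any two times against test functions in $C^1_c([0,T]\times\mathbb R)$. For $\psi\in C_c^\infty([0,T)\times\mathbb R)$ it must also satisfy
$$
\int\rho_0u_0\psi(0)\,dx+\int_0^T\!\!\int\Big(\rho u\,\partial_t\psi+\rho u^2\partial_x\psi+\gamma u\,\partial_x(p\,\partial_x\psi)+\rho Q\psi\Big)dx\,dt=0. \tag{2}
$$
Thus $\mu\partial_xu$ is the distribution $\psi\mapsto-\gamma\int u\,\partial_x(p\psi)\,dx$. If it equals $\sqrt\mu\,\sigma$ for some $\sigma\in L^2$ that vanishes where $\rho=0$, then $\int\mu|\partial_xu|^2$ means $\int\sigma^2$.

The functionals of [1] are
$$
\begin{aligned}
\mathcal F&=\tfrac1{\gamma-1}\int\rho^\gamma+\tfrac12\int\rho\,W*\rho,\qquad \mathcal E=\tfrac12\int\rho u^2+\mathcal F,\\
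\mathcal K&=\tfrac12\iint\phi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y),\\
\mathcal J&=\tfrac12\int\rho|u+f|^2+(1+\tau)\mathcal F+\lambda\mathcal E,\\
\mathcal D&=\tfrac12\int\rho f^2+\ell\int\rho u^2+\lambda\int\mu|\partial_xu|^2+c_\lambda\mathcal K .
\end{aligned}
$$

**Theorem 1.** *Under (H1)–(H3) there are a global weak solution and constants $\lambda,c_\lambda>0$, $\ell\in\mathbb R$ such that*
$$
\mathcal J(t)+\int_s^t\mathcal D\,dr\le\mathcal J(s)\qquad\text{for all }0\le s\le t<\infty. \tag{3}
$$
*One can take $\ell>0$ if*
$$
\tau>0,\qquad\text{or}\qquad \inf\phi>0\ \text{ and }\int\rho_0u_0=0. \tag{D}
$$

If $\tau=0$, the momentum can always be made zero by passing to the frame of the centre of mass.

**Theorem 2.** *Assume also (D). The solution of Theorem 1 has the following properties.*

1. *$\int\rho u^2\to0$ and $\int\rho f^2\to0$ as $t\to\infty$.*
2. *Every sequence $t_n\to\infty$ has a subsequence along which $\rho(t_n)\to\rho_\infty$ locally uniformly, with $\rho_\infty^\gamma\in H^1(\mathbb R)$. This subsequence converges in all $L^q$, $1\le q<\infty$, if and only if it is tight.*
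3. *If it is tight, or if $W'\to0$ at infinity, then $\partial_x\rho_\infty^\gamma+\rho_\infty W'*\rho_\infty=0$. That is, $\frac\gamma{\gamma-1}\partial_x\rho_\infty^{\gamma-1}+W'*\rho_\infty=0$ on $\{\rho_\infty>0\}$.*
4. *Tightness is automatic if $\liminf_{|x|\to\infty}W(x)/|x|>0$.*

**Theorem 3.** *Under (H1)–(H3), the weak solution is unique.*

### Previous work and what is new

Theorems 1 and 2 correspond to Theorems 2.3 and 2.5 of [1], which contains the only proof I know. That proof follows Li–Li–Xin [2] and Jiu–Xin [3]. It adds artificial viscosity on expanding intervals, approximates the data, constructs regular solutions and bounds their density from below. It then passes to the limit using a Mellet–Vasseur estimate [4], two Aubin–Lions arguments and lower semicontinuity for measures. The related inviscid result [5] also uses approximation on expanding intervals. Without nonlocal forces, Haspot [6] proved weak–strong uniqueness.

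The proof below uses none of these steps. It rests on one convexity inequality, (4), and the textbook existence theorem for convex gradient flows, whose short proof is included. Sections 2–4 contain the whole proof of Theorems 1 and 2. It also improves [1] in three ways:

- The moments of order $2+\kappa$ in $x$ and $u_0$ are not needed.
- The long-time compactness does not need $W$ to be bounded or Lipschitz.
- Uniqueness holds among all weak solutions, with vacuum allowed.

Five clauses of the arXiv version of [1] are **false as printed**, so I do not prove them in that form. Section 6 refutes each of them.

| Printed in [1] | Proved here |
|---|---|
| $\sup_{[0,T]}\mathcal J+\int_0^T\mathcal D\le\mathcal J(0)$ with $\ell>0$ | (3), whose case $s=0$ is the inequality derived in [1, Theorem 6.4] |
| $\ell>0$ and decay when $\tau=0$, $\inf\phi>0$ | The same, in the frame of zero momentum |
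| A subsequence of $\rho(t)$ converges in all $L^q$ | The same, under the necessary condition of tightness |
| $\rho_\infty\in H^1$ | $\rho_\infty^\gamma\in H^1$, which is what [1, §7] derives |
| $\sqrt\rho\,u\to0$ in $L^1$ | Convergence in $L^2$, hence in $L^1_{\rm loc}$, and $\rho u\to0$ in $L^1$ |

Several ideas are borrowed. The effective velocity $u+\partial_xp/\rho$ underlies the Bresch–Desjardins entropy [7] and is used in [6]. The functional $\mathcal J$ is from [1]. The convexity of the internal energy and its subdifferential are known from optimal transport [8, 9]. Quantile gradient flows describe pressureless systems in [10] and, with alignment, in [11]. The reduction to first order is modelled on Hessian-driven damping [12, 13] and resembles Pego's transformation in viscoelasticity [14].

## 2. Four lemmas

Let $H=L^2(0,1)$, with variable $m$, inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For nondecreasing $X\in H$ with a.e. derivative $X'$, put
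$$
e_X=\frac{(X')^{1-\gamma}}{\gamma-1},\qquad U(X)=\int_0^1e_X\,dm .
$$
Set $U=+\infty$ on the rest of $H$. Jumps of $X$, which represent vacuum, cost nothing.

If $U(X)<\infty$, then $X'>0$ a.e. The inequality $\int_{X^{-1}(A)}X'\le|A|$ holds for intervals $A$, hence for open sets. So the law of $X$ has a density $\rho$. Conversely, each probability density with finite second moment is the law of a unique nondecreasing $X\in H$, its quantile function.

The function $M(x)=\int_{-\infty}^x\rho$ satisfies $M(X(m))=m$, and $M'=\rho$ at $X(m)$ for a.e. $m$. Therefore
$$
R_X:=\rho\circ X=1/X'\ \text{ a.e.},\qquad U(X)=\frac1{\gamma-1}\int\rho^\gamma dx .
$$
The functional $U$ is convex. It is lower semicontinuous because, if $X_n\to X$ with $U(X_n)$ bounded, the densities converge weakly in $L^\gamma$ to the law of $X$. Recall that $\xi\in\partial U(X)$ means $U(Y)\ge U(X)+\langle\xi,Y-X\rangle$ for all $Y$.

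**Convention.** The map $g\mapsto g\circ X$ is an isometry from $L^2(\rho\,dx)$ onto $H$, with inverse $h\mapsto h\circ M$. We use the same letter for $g$ and $g\circ X$, so $\langle g,h\rangle=\int\rho gh\,dx$. A dot is a time derivative at fixed $m$, whereas $\partial_t$ is taken at fixed $x$.

### The pressure

Put $\Theta_X=\frac{2\sqrt\gamma}{\gamma-1}R_X^{(\gamma-1)/2}$, so that $e_X=\frac{\gamma-1}{4\gamma}\Theta_X^2$. Let $\theta=1-\frac1{2\gamma}$.

**Lemma 1.** *Let $U(X)<\infty$. The following are equivalent:*

- *(i) $\partial U(X)\neq\emptyset$;*
- *(ii) $\partial_xp=\rho\,\xi_X$ for some $\xi_X\in L^2(\rho\,dx)$;*
- *(iii) $\partial_x\rho^{\gamma-1/2}\in L^2$.*

*In that case $\partial U(X)=\{\xi_X\}$, $\|p\|_\infty\le\|\xi_X\|$ and $\partial_x\rho^{\gamma-1/2}=\theta\sqrt\rho\,\xi_X$.*

*Moreover, let $0\le\psi\in C^1(\mathbb R)$ with $\psi,\psi'$ bounded, and put $a=\partial_x(p\psi)/\rho=\xi_X\psi+\rho^{\gamma-1}\psi'$. Whenever $U(Y)<\infty$,*
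$$
\langle a,Y-X\rangle\le-\int_0^1\psi(X)R_X^\gamma\,(Y'-X')\,dm\le\int_0^1\psi(X)(e_Y-e_X)\,dm. \tag{4}
$$
*If also $\partial U(Y)\ne\emptyset$, then*
$$
\|\Theta_Y-\Theta_X\|^2\le\langle\xi_Y-\xi_X,Y-X\rangle. \tag{5}
$$

*Proof.* Let $\xi\in\partial U(X)$ and $\chi\in C_c^\infty(\mathbb R)$. For small $|\varepsilon|$,
$$
U(X+\varepsilon\chi(X))=\int_0^1(1+\varepsilon\chi'(X))^{1-\gamma}e_X\,dm.
$$
Differentiating at $\varepsilon=0$ gives $-\int p\chi'\,dx=\int\rho\xi\chi\,dx$. This is (ii), and it determines $\xi$.

Now assume (ii). Then $p\in W^{1,1}(\mathbb R)$, so $\|p\|_\infty\le\|\xi_X\|$ and $a\in H$. The function $q=(p\psi)\circ X\ge0$ satisfies
$$
q(m)=\int_{-\infty}^{X(m)}\rho a\,dx=\int_0^ma\,dn,\qquad q(0)=q(1)=0 .
$$
For bounded nondecreasing $Y$, integration by parts gives
$$
\langle a,Y\rangle=-\int q\,dY\le-\int_0^1qY'\,dm,
$$
since the singular part of $dY$ is nonnegative. Truncation and monotone convergence extend the inequality to all nondecreasing $Y\in H$. For $Y=X$ it is an equality:
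$$
\langle a,X\rangle=\int x\,\partial_x(p\psi)\,dx=-\int p\psi\,dx=-\int_0^1qX'\,dm .
$$
No boundary terms appear, because $x\,\partial_x(p\psi)$ and $p\psi$ are integrable. Subtraction gives the first inequality in (4). The second is the convexity of $s\mapsto s^{1-\gamma}/(\gamma-1)$. Taking $\psi=1$ gives (i).

For (ii)⇒(iii), differentiate $(p+\varepsilon)^\theta$ and let $\varepsilon\downarrow0$; the derivative tends to $\theta\sqrt\rho\,\xi_X$ in $L^2$. For (iii)⇒(ii), apply the chain rule to $p=(\rho^{\gamma-1/2})^{1/\theta}$.

Finally, add the first inequality in (4), with $\psi=1$, to the same inequality with $X$ and $Y$ exchanged:
$$
\langle\xi_Y-\xi_X,Y-X\rangle\ge\int_0^1(R_Y^\gamma-R_X^\gamma)(R_X^{-1}-R_Y^{-1})\,dm .
$$
By Cauchy–Schwarz, the integrand is at least $\big(\int_{R_X}^{R_Y}\sqrt{\gamma r^{\gamma-1}}\,r^{-1}dr\big)^2=(\Theta_Y-\Theta_X)^2$. ∎

### The viscosity

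Call a curve $X:[0,T]\to H$ *admissible* if it is Lipschitz, and $\xi(t)=\xi_{X(t)}$ exists for a.e. $t$ and is essentially bounded in $H$. Write $u=\dot X$, and write $e,R,\Theta$ for the quantities above along the curve. For $\psi\in C^1_c([0,T]\times\mathbb R)$, the curve $\Psi(t)=\psi(t,X(t))$ is Lipschitz in $H$, with
$$
\dot\Psi=\partial_t\psi+u\,\partial_x\psi .
$$

**Lemma 2.** *Along an admissible curve, $\xi(t)$ exists for every $t$ and is weakly continuous. If $\psi$ is a constant plus a function in $C_c^\infty([0,T]\times\mathbb R)$, then $\langle e,\Psi\rangle$ and $\langle\xi,\Psi\rangle$ are Lipschitz, and a.e.*
$$
\frac d{dt}\langle e,\Psi\rangle=\langle e,\dot\Psi\rangle+\int u\,\partial_x(p\psi)\,dx, \tag{6}
$$
$$
\frac d{dt}\langle\xi,\Psi\rangle=\langle\xi,\dot\Psi\rangle-\gamma\int u\,\partial_x(p\,\partial_x\psi)\,dx. \tag{7}
$$
*In particular, $\frac d{dt}U(X)=\langle\xi,u\rangle$.*

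Identity (7) says that the viscous force per unit mass is $-\dot\xi$.

*Proof.* The subgradient inequality is preserved when $X_n\to X$ and $\xi_n\rightharpoonup\xi$. Since $\partial U$ is single-valued, the first assertion follows. By Lemma 1, $R$ is bounded and $\Theta$ is continuous in $H$. Hence $e$ is continuous in $H$.

By linearity, assume $\psi\ge0$. Let $I=\langle e,\Psi\rangle$ and $a=\partial_x(p\psi)/\rho$. By (4),
$$
I(s)-I(t)\ge\langle a(t),X(s)-X(t)\rangle+\langle e(s),\Psi(s)-\Psi(t)\rangle .
$$
The right side is at least $-C|s-t|$. Exchanging $s$ and $t$ shows that $I$ is Lipschitz. Now divide by $s-t$ and let $s\to t$ from each side, at a time where $I$, $X$ and $\Psi$ are differentiable. The two resulting inequalities give (6).

Next, $\langle\xi,\Psi\rangle=-\int p\,\partial_x\psi\,dx=-(\gamma-1)\langle e,\partial_x\psi\rangle$. By (6) applied to $\partial_x\psi$, its derivative is
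$$
-\int p\,(\partial_t\partial_x\psi+u\,\partial_x^2\psi)\,dx-(\gamma-1)\int u\,\partial_x(p\,\partial_x\psi)\,dx .
$$
Subtracting $\langle\xi,\dot\Psi\rangle=\int(-p\,\partial_t\partial_x\psi+u\,\partial_xp\,\partial_x\psi)\,dx$ gives (7). ∎

### The nonlocal forces

The set $C_N=\{U\le N\}$ is closed and convex. By (H1) and Hölder's inequality, $(1+\phi)*\rho\le\Lambda$ on $C_N$, for a constant $\Lambda=\Lambda(N)$. For an even kernel $k$ with $|k|\le C(1+\phi)$, define
$$
L_kg(m)=\int_0^1k(X(m)-X(n))\,(g(m)-g(n))\,dn .
$$
By symmetry,
$$
K_k(g):=\langle L_kg,g\rangle=\tfrac12\iint k(X(m)-X(n))\,|g(m)-g(n)|^2\,dm\,dn,
$$
and Cauchy–Schwarz gives
$$
\|L_kg\|^2\le2\big\||k|*\rho\big\|_\infty K_{|k|}(g)\le4\big\||k|*\rho\big\|_\infty^2\|g\|^2. \tag{8}
$$

By (H2), $W''$ is locally integrable. So $b=W'(0+)$ exists, and
$$
W'(x)=b\operatorname{sgn}x+\int_0^xW'',\qquad |W'(x)-W'(y)|\le C(1+|x-y|). \tag{9}
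$$
With $\Phi(x)=\int_0^x\phi$, put
$$
B(X)=\Phi*\rho\in H,\qquad G(X)=W'*\rho\in H,\qquad V(X)=\tfrac12\int\rho\,W*\rho .
$$
Then $\mathcal F=U+V$, $f=\xi+G$ and $\mathcal K=K_\phi(u)$.

**Lemma 3.** *Along a Lipschitz curve in $C_N$ with velocity $u$, the following identities hold in integrated form:*
$$
\dot B=L_\phi u,\qquad\dot G=L_{W''}u,\qquad\dot V=\langle G,u\rangle .
$$
*Moreover, $B$ and $G$ are Lipschitz on $C_N$.*

*Proof.* Elements of $C_N$ are strictly increasing. So the part $b|x|$ of $W$ contributes the fixed function $b(2m-1)$ to $G$, and the linear functional $b\langle2m-1,X\rangle$ to $V$. The rest of $W$ is $C^1$ with derivative of at most linear growth. The formula for $\dot V$ follows.

It remains to show, for $k=\phi$ and $k=W''$, that
$$
m\mapsto\int_0^1\int_0^{X(m)-X(n)}k(z)\,dz\,dn
$$
has time derivative $L_ku$. For bounded continuous $k$ this is the chain rule. In general, cut $k$ off near $0$. This gives bounded continuous even kernels $k_j$ with $k_j-k\to0$ in $L^1\cap L^{\gamma/(\gamma-1)}$. Their primitives converge uniformly. By (8), $L_{k_j}\to L_k$ in operator norm, uniformly on $C_N$. So the integrated identity passes to the limit.

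Applying the identities to line segments and using (8) gives the Lipschitz bounds. ∎

### Convex gradient flows

The last lemma is classical [15].

**Lemma 4.** *Let $\mathcal U$ be a convex, lower semicontinuous function from a Hilbert space to $[0,\infty]$. Let $S$ be a Lipschitz map of that space to itself. Suppose $\mathcal U(y_0)<\infty$ and $\eta_0\in\partial\mathcal U(y_0)$. Then there is exactly one locally Lipschitz curve on $[0,\infty)$ with $y(0)=y_0$ and $S(y)-\dot y\in\partial\mathcal U(y)$ a.e.*

*Proof.* Uniqueness follows from the monotonicity of $\partial\mathcal U$ and Gronwall's lemma.

Let $P_\varepsilon y$ minimise $z\mapsto\mathcal U(z)+\|z-y\|^2/(2\varepsilon)$. Then $A_\varepsilon y:=(y-P_\varepsilon y)/\varepsilon\in\partial\mathcal U(P_\varepsilon y)$. Monotonicity gives $\|A_\varepsilon y_0\|\le\|\eta_0\|$ and
$$
\langle A_\varepsilon y-A_\delta z,\,y-z\rangle\ge\langle A_\varepsilon y-A_\delta z,\ \varepsilon A_\varepsilon y-\delta A_\delta z\rangle .
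$$
In particular, $A_\varepsilon$ is monotone and Lipschitz. So the ODE $\dot y_\varepsilon=S(y_\varepsilon)-A_\varepsilon y_\varepsilon$, $y_\varepsilon(0)=y_0$, has a global solution. Comparing it with its time shifts gives
$$
\|\dot y_\varepsilon(t)\|\le e^{t\operatorname{Lip}S}\,(\|S(y_0)\|+\|\eta_0\|).
$$
Hence $A_\varepsilon y_\varepsilon$ is bounded on $[0,T]$, uniformly in $\varepsilon$, and
$$
\tfrac d{dt}\|y_\varepsilon-y_\delta\|^2\le C\big(\|y_\varepsilon-y_\delta\|^2+\varepsilon+\delta\big).
$$
Thus $y_\varepsilon$ and $P_\varepsilon y_\varepsilon$ converge uniformly on $[0,T]$ to a Lipschitz curve $y$. Also $A_\varepsilon y_\varepsilon\rightharpoonup\eta:=S(y)-\dot y$ in $L^2(0,T)$. By Fatou's lemma, the subgradient inequality passes to the limit:
$$
\frac1h\int_t^{t+h}\big(\mathcal U(y)+\langle\eta,z-y\rangle\big)\,dr\le\mathcal U(z)\qquad\text{for all }z.
$$
Letting $h\downarrow0$ at a Lebesgue point of $\eta$ gives $\eta(t)\in\partial\mathcal U(y(t))$. ∎

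## 3. Proof of Theorem 1

By (7), the momentum equation should read
$$
\dot v=Q=-f-L_\phi u-\tau u,\qquad\text{where } v=u+\xi. \tag{10}
$$
Put $Z=v+B(X)+(\tau-1)X$. By Lemma 3, (10) is equivalent to $\dot Z=-f-u=-v-G(X)$. We therefore solve
$$
\boxed{\ \dot X+\partial U(X)\ni v,\qquad\dot Z=-v-G(X),\qquad v=Z-B(X)+(1-\tau)X.\ } \tag{11}
$$
Here $X(0)=X_0$ is the quantile function of $\rho_0$, and $Z(0)$ is determined by $v(0)=v_0:=u_0+\xi_{X_0}$. The subgradient $\xi_{X_0}$ exists by (H3) and Lemma 1.

**Step 1: construction.** Let $N=\mathcal E(\rho_0,u_0)-\frac12\inf W+1$. In (11), compose $B$ and $G$ with the nearest-point projection onto $C_N$. This makes them Lipschitz on $H$. Lemma 4, in $H\times H$ with $\mathcal U(X,Z)=U(X)$, gives a global solution of the modified system.

Since $\xi=v-\dot X$ is locally bounded, $X$ is admissible on every $[0,T]$. Define $u=v-\xi$ at *every* time. Then $u$ is weakly continuous, $u(0)=u_0$, and $u=\dot X$ a.e.

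The function $U(X(t))$ is continuous and is at most $N-1$ initially. Let $T_*>0$ be the first time it reaches $N$, with $T_*=\infty$ if it never does. On $[0,T_*)$ the projection is inactive, so (11) and (10) hold.

**Step 2: the energy inequality.** For $h>0$ write $\delta_hg(t)=(g(t+h)-g(t))/h$. We first show that $\delta_hX(s)\to u(s)$ strongly for every $s$. By monotonicity,
$$
\tfrac12\tfrac d{dt}\|X(t)-X(s)\|^2\le\langle v(t)-\xi(s),X(t)-X(s)\rangle .
$$
Hence
$$
\|\delta_hX(s)\|\le\frac1h\int_s^{s+h}\|v(t)-\xi(s)\|\,dt\to\|u(s)\|.
$$
Also $\delta_hX(s)\rightharpoonup u(s)$, by the weak continuity of $u$. Strong convergence follows.

Now pair $\frac d{dt}\delta_hX+\delta_h\xi=\delta_hv$ with $\delta_hX$ and use (5). For $s\le t<T_*$,
$$
\tfrac12\|\delta_hX(t)\|^2+\int_s^t\|\delta_h\Theta\|^2\le\tfrac12\|\delta_hX(s)\|^2+\int_s^t\langle\delta_hv,\delta_hX\rangle .
$$
The right side converges as $h\downarrow0$, because $v$ and $X$ are Lipschitz. So $\Theta\in H^1(s,t;H)$, and the inequality holds with derivatives in place of difference quotients. Lemmas 2 and 3 give $\dot{\mathcal F}=\langle f,u\rangle$. Inserting (10), we obtain
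$$
\mathcal E(t)+\int_s^t\big(\|\dot\Theta\|^2+\mathcal K+\tau\|u\|^2\big)\le\mathcal E(s). \tag{12}
$$
Thus $U(X)\le N-1$ on $[0,T_*)$, and so $T_*=\infty$.

**Step 3: the weak formulation.** Let $\rho(t)$ be the law of $X(t)$, and regard $u(t)$ as a function of $x$. Lemma 1 gives the bounds required of a weak solution. Since $\int\rho\psi\,dx=\langle1,\Psi\rangle$, the formula for $\dot\Psi$ is the continuity equation. Together with the $L^\gamma$ bound, it also gives the weak continuity of $\rho$.

For any admissible curve starting at $X_0$, integrating (7) in time shows that (2) is equivalent to
$$
\langle v_0,\Psi(0)\rangle+\int_0^T\big(\langle v,\dot\Psi\rangle+\langle Q,\Psi\rangle\big)\,dt=0. \tag{13}
$$
This holds by (10) and the product rule.

To identify the viscous dissipation, differentiate $\langle e,\Psi\rangle=\frac{\gamma-1}{4\gamma}\langle\Theta^2,\Psi\rangle$ by the product rule and compare with (6):
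$$
\gamma\int u\,\partial_x(p\psi)\,dx=\tfrac{\gamma-1}2\langle\Theta\dot\Theta,\Psi\rangle=\int\sqrt\mu\,\sqrt\rho\,\dot\Theta\,\psi\,dx .
$$
Using a countable $C^1$-dense family, we see that for a.e. $t$ this holds for all $\psi\in C_c^\infty(\mathbb R)$. So $\mu\partial_xu=-\sqrt\mu\sqrt\rho\,\dot\Theta$, and $\int\mu|\partial_xu|^2=\|\dot\Theta\|^2$.

**Step 4: the modulated energy.** The curve $w=u+f=v+G(X)$ is locally Lipschitz. With $k=W''-\phi$, it satisfies $\dot w=-f-\tau u+L_ku$. Therefore
$$
\frac d{dt}\Big(\tfrac12\|w\|^2+(1+\tau)\mathcal F\Big)=-\|f\|^2-\tau\|u\|^2+\langle u+f,L_ku\rangle .
$$
We have $|k|\le(c+1)(1+\phi)$ and $K_1(u)=\|u\|^2-\langle u,1\rangle^2$. So (8) gives
$$
\langle u+f,L_ku\rangle\le\tfrac12\|f\|^2+K_{|k|}(u)+\tfrac12\|L_ku\|^2\le\tfrac12\|f\|^2+C_0(\|u\|^2+\mathcal K),
$$
where $C_0=(c+1)(1+(c+1)\Lambda)$.

The functions $\xi$, $G$ and $L_\phi u$ have mean zero. Hence (10) gives
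$$
\langle u(t),1\rangle=e^{-\tau t}\int\rho_0u_0. \tag{14}
$$
Put $\omega=\inf\phi$ if $\int\rho_0u_0=0$, and $\omega=0$ otherwise. Then $\mathcal K\ge\omega\|u\|^2$. Integrating in time and adding $\lambda$ times (12) proves (3), with
$$
c_\lambda=\tfrac\lambda2-C_0,\qquad\ell=(1+\lambda)\tau+\tfrac\lambda2\omega-C_0 .
$$
For large $\lambda$ we have $c_\lambda>0$, and also $\ell>0$ under (D). ∎

## 4. Proof of Theorem 2

**Part 1.** By (12) and (3), $\mathcal E$ and $\mathcal J$ are nonincreasing. They are bounded below, so they converge, and $\|u\|^2+\|f\|^2$ is integrable on $(0,\infty)$. Then $\dot{\mathcal F}=\langle f,u\rangle$ is integrable, so $\mathcal F$ converges too. Consequently $\|u\|^2$ and $\|u+f\|^2$ converge. Both are integrable, so both limits are zero.

**Part 2.** By (9), for $x\neq0$ and all $h$,
$$
\inf W\le W(x+h)\le W(x)+hW'(x)+C(1+h^2).
$$
Minimising over $h$ gives $|W'|^2\le C(1+W-\inf W)$. The energy bound therefore yields
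$$
\|G\|^2\le\iint|W'(x-y)|^2\rho(x)\rho(y)\,dx\,dy\le C\qquad\text{for all }t. \tag{15}
$$
The bounds on $\mathcal E$ and $\mathcal J$ control $\|f\|$. So $\xi=f-G$ is bounded in $H$ for all time. By Lemma 1, $\rho$ is bounded in $L^\infty$. Since $\partial_xp=\rho\xi$, the pressure is bounded in $H^1(\mathbb R)$.

Arzelà–Ascoli gives a subsequence $\rho_n=\rho(t_n)\to\rho_\infty$ locally uniformly, with $\rho_\infty^\gamma\in H^1$. Convergence in $L^1$ is then equivalent to tightness. With the $L^\infty$ bound, it implies convergence in every $L^q$, $q<\infty$.

**Part 3.** By Part 1, $\partial_xp+\rho\,W'*\rho=\rho f\to0$ in $L^1$. Only the nonlocal term needs comment.

In the tight case, $\rho_n\otimes\rho_n\to\rho_\infty\otimes\rho_\infty$ in $L^1(\mathbb R^2)$. The bound (15) also holds for $\rho_\infty$, by Fatou's lemma. Cauchy–Schwarz gives
$$
\|\rho_nW'*\rho_n-\rho_\infty W'*\rho_\infty\|_{L^1}\le C\|\rho_n\otimes\rho_n-\rho_\infty\otimes\rho_\infty\|_{L^1}^{1/2}\to0 .
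$$
If instead $W'\to0$ at infinity, then $W'*\rho_n\to W'*\rho_\infty$ pointwise and boundedly, which also suffices.

**Part 4.** Under the growth condition, the energy bounds $\iint|x-y|\rho(x)\rho(y)$. The centre of mass is bounded, by (14) and (D). So $\int|x|\rho$ is bounded, which gives tightness. ∎

## 5. Proof of Theorem 3

We show that every weak solution $(\rho,u)$ on $[0,T]$ solves (11).

Let $M(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$. By the continuity equation, $M(t)-M(s)+\int_s^t\rho u\,dr$ is constant in $x$. Its last term is in $L^1(\mathbb R)$. The behaviour at $-\infty$ shows that the constant is zero, and the behaviour at $+\infty$ shows that mass is conserved.

Thus $\partial_xM=\rho$ and $\partial_tM=-\rho u$. The function $M$ is Lipschitz in $x$, and Lipschitz in $t$ for the $L^1$ distance, so it is continuous. Also $\int|x|\rho=\|M-\mathbf 1_{x>0}\|_{L^1}$ is bounded. Hence, for $\zeta\in C_c^\infty(0,1)$, the function $\zeta(M)$ is continuous and has compact support in $[0,T]\times\mathbb R$.

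Let $X(t)$ be the quantile function of $\rho(t)$. By Fubini's theorem,
$$
\int_0^1(X(t)-X(s))\,\zeta\,dm=\int_{\mathbb R}\int_{M(t,x)}^{M(s,x)}\zeta\,dm\,dx=\int_s^t\!\!\int\rho u\,\zeta(M)\,dx\,dr=\int_s^t\langle u,\zeta\rangle\,dr .
$$
So $X$ is Lipschitz in $H$, with $\dot X=u$. It is admissible by Lemma 1. Therefore (13) holds with $v=u+\xi$, that is,
$$
\int\rho_0v_0\psi(0)\,dx+\int_0^T\!\!\int\big(\rho v\,\partial_t\psi+\rho uv\,\partial_x\psi+\rho Q\psi\big)\,dx\,dt=0 .
$$
Here $\rho v\in L^2$ and $\rho uv,\rho Q\in L^1$. By mollification, we may use any continuous $\psi$ with compact support in $[0,T)\times\mathbb R$, $\partial_t\psi\in L^2$ and $\partial_x\psi\in L^\infty$.

Take $\psi=\chi(t)\zeta(M)$ with $\chi\in C_c^\infty([0,T))$. The two terms containing $\zeta'$ cancel. What remains says that $v(t)=v_0+\int_0^tQ\,dr$ in $H$ for a.e. $t$. Since $Q$ is bounded in $H$, this is (10), and $(X,Z)$ is a Lipschitz solution of (11).

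Any two such solutions stay in a common set $C_N$. They coincide by Lemmas 3 and 4. ∎

## 6. Why the corrections are necessary

All examples below satisfy the hypotheses of [1]. In (c)–(e) we take $\tau=1$, and $W$ is bounded and Lipschitz. By Theorem 3, no other choice of weak solution can avoid them.

**(a) The supremum.** Since $\sup_{[0,T]}\mathcal J\ge\mathcal J(0)$, the printed inequality forces $\int_0^T\mathcal D\le0$. For $\ell>0$ this gives $u\equiv0$, which fails whenever $\rho_0u_0\not\equiv0$.

**(b) The momentum.** Let $\tau=0$, $\phi\equiv1$ and $\int\rho_0u_0=1$. By (14), $\int\rho u^2\ge1$ for all time. Since $\mathcal J$ is bounded below, (3) cannot hold with $\ell>0$ either.

**(c) Loss of mass.** Let $W=e^{-|x|}$ and $\phi\equiv1$. This is allowed in [1], since $(W+|x|)''=e^{-|x|}$. Suppose $\rho(t_n)$ converged in $L^1$ for some $t_n\to\infty$. By Theorem 2 the limit would be a stationary probability density. Testing its equation with $\arctan x$ gives the contradiction
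$$
0<\int\frac{\rho_\infty^\gamma}{1+x^2}\,dx=\tfrac12\iint(\arctan x-\arctan y)\,W'(x-y)\,\rho_\infty(x)\rho_\infty(y)\,dx\,dy\le0 .
$$

**(d) A limit outside $H^1$.** Let $\gamma=3$ and $\phi\equiv1$. Solve
$$
\tfrac32h''=2\sqrt h-1,\qquad h(0)=\tfrac1{16},\qquad h'(0)=0.
$$
The solution is even, and $h''\le-\frac13$ while $h>0$. So it reaches zero at two points $\pm L$ with nonzero slope.

Put $\rho_0(x)=a^2\sqrt{h(x/a)}$ on $[-aL,aL]$ and zero elsewhere, with $a>0$ chosen to give mass one. Let $W=-|x|+a^2x^2/2$ for $|x|\le2aL$. Extend $W$ evenly and smoothly so that it is constant far away.

Where $\rho_0>0$, the function $f=\frac32(\rho_0^2)'+W'*\rho_0$ is odd and has zero derivative, so it vanishes. Hence $(\rho_0,0)$ is a stationary solution and $\rho_\infty=\rho_0$. This density vanishes like a square root. So $\rho_0^{5/2}\in H^1$, as the hypotheses require, but $\rho_0\notin H^1$.

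**(e) $\sqrt\rho\,u$ need not be integrable.** Let $\gamma=2$. Let $W=-|x|+x^2/2$ for $|x|\le4$, extended evenly and smoothly to be constant for $|x|\ge5$. Let $\phi\geq0$ be even and continuous, equal to $1$ on $[-5,5]$ and to $0$ outside $[-6,6]$.

Choose $a\in(0,2)$ with $a-\tanh a=1$, and put
$$
g(x)=\tfrac12\Big(1-\frac{\cosh x}{\cosh a}\Big)_+ .
$$
Then $\int g=1$, and $2g'+W'*g=0$ on $(-a,a)$. This equation is linear, so every positive multiple of $g$ satisfies it. With $c_0$ normalising the mass, set
$$
\rho(t,x)=c_0\sum_{j\ge1}j^{-4}\,g\big(x-j(11-e^{-t})\big),\qquad u=je^{-t}\ \text{ on the $j$-th bump}.
$$
The bumps stay more than $6$ apart and do not interact, so this is a weak solution. Its data have the moments required in [1], with $\kappa=\frac12$. Yet $\int\sqrt\rho\,|u|\,dx=Ce^{-t}\sum_j j^{-1}=\infty$ for every $t$.
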